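# The exact Sobolev and Besov regularity of fractional Brownian currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi$ be the current $\varphi\mapsto\int_0^T\varphi(X)\cdot d^\circ X$ of a fractional Brownian motion in $\mathbb R^d$, $d\ge2$, with Hurst index $H>1/4$. For every $p<\infty$, we determine which spaces $H^s_p$ and $B^s_{p,q}$ contain $\xi$ almost surely, including all critical cases. We also prove an almost sure asymptotic law for its Fourier energy. This proves a conjecture of Flandoli, Gubinelli and Russo for all $d\ge2$. When $Hd<1$, the current acts pathwise on one-forms strictly rougher than rough path theory allows.

## 1. Introduction

Throughout, $d\ge2$, $1/4<H<1$, and $X$ is a standard two-sided fractional Brownian motion (fBm) in $\mathbb R^d$. For $0<\varepsilon\le1$ put
$$\xi^\varepsilon_{s,t}(\varphi)=\int_s^t\varphi(X_u)\cdot\frac{X_{u+\varepsilon}-X_{u-\varepsilon}}{2\varepsilon}\,du .$$
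The symmetric current is $\xi=\lim_{\varepsilon\to0}\xi^\varepsilon_{0,T}$. We write $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and
$$\alpha_H=\frac d2-1+\frac1{2H},\qquad Z_{\alpha,\varepsilon}=\|\xi_{0,T}^\varepsilon\|_{H_2^{-\alpha}}^2 .$$

### Previous results

* Flandoli, Gubinelli and Russo [FGR] proved that $\xi\in H_2^{-\alpha}$ a.s. for $\alpha>\alpha_H$, and that $EZ_{\alpha,\varepsilon}\to\infty$ for $\alpha<\alpha_H$. They conjectured that $Z_{\alpha,\varepsilon}\to\infty$ almost surely for $\alpha<\alpha_H$, with the aim of showing that $\xi\notin H_2^{-\alpha}$.
* For Brownian motion and $p=2$, the threshold $d/2$ and its sharpness are treated in [FGGT, FT]. For general $1<p<\infty$, [FGR] showed that the Itô current lies in $H_p^{-s}$ when $s>1+d(1-1/p)$.
* Young and rough path integration [L, CQ] make $\xi$ pathwise continuous on $C^\gamma$ for $\gamma>1/H-1$. Matsuda and Perkowski [MP] integrate rougher $\varphi$, but with a null set depending on $\varphi$.
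* For vortex filaments, [NRT, FGR] give sufficient conditions for finite energy. The sharp condition in the Brownian case goes back to [F, FG].

Skorokhod and white noise versions of the current are studied in [FT, GSSU]. I know of no previous determination of the almost sure threshold for $H\ne1/2$, nor of its dependence on $p$ for any $H$.

### New results

Let $\Delta_j$ denote the Littlewood–Paley blocks, and set
$$s_p=\alpha_H+\Big(d-\frac1H\Big)_+\Big(\frac12-\frac1p\Big).$$

**Theorem 1.** Almost surely, the following hold simultaneously for all $s\in\mathbb R$, $1\le p<\infty$ and $1\le q\le\infty$.

**(a)** For $p>1$, $\xi\in H_p^{-s}$ if and only if $s>s_p$.

**(b)** $\xi\in B^{-s}_{p,q}$ if $s>s_p$, and $\xi\notin B^{-s}_{p,q}$ if $s<s_p$. At the threshold,
$$\xi\in B^{-s_p}_{p,q}\iff\begin{cases}q=\infty,& \text{if }Hd\ne1,\\[2pt] \frac1q<\frac1p-\frac12\ \text{ or }\ (p,q)=(2,\infty),&\text{if }Hd=1.\end{cases}$$

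**(c)** $\xi$ is bounded on Schwartz test fields in the Hölder–Zygmund norm $C^s=B^s_{\infty,\infty}$ if and only if $s>s_1=\min(1/H-1,\alpha_H)$.

**(d)** If $Hd\ne1$, then $2^{-js_p}\|\Delta_j\xi\|_p$ stays between two positive finite random constants for all large $j$.

For Brownian motion, the sufficient exponent $1+d(1-1/p)$ is thus replaced by the exact exponent $1+(d-2)(1-1/p)$. In the plane with $H<1/2$, the rough path condition $\gamma>1/H-1$ is replaced by the exact condition $\gamma>1/(2H)$.

**Theorem 2.** Let $\kappa=(d-1)H\,2^{2-\frac1{2H}}\,\Gamma(2-\frac1{2H})$. Almost surely,
$$\lim_{\lambda\to\infty}\lambda^{-2\alpha_H}\int_{|k|\le\lambda}|\hat\xi(k)|^2\,dk=\frac{\kappa\,|S^{d-1}|}{2\alpha_H}\,T.\tag{1}$$
Moreover, almost surely $\lim_{\varepsilon\to0}Z_{\alpha,\varepsilon}=\infty$ for every $\alpha\le\alpha_H$.

The second assertion is the conjecture of [FGR] for $d\ge2$, with the endpoint added.

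**Theorem 3.** Let $\psi\ge0$ be locally integrable on $\{|k|\ge1\}$, and let $\Pi_k$ be the orthogonal projection onto $k^\perp$. If $\int_{|k|\ge1}|k|^{1/H-2}\psi\,dk<\infty$, then $\int_{|k|\ge1}|\Pi_k\hat\xi(k)|^2\psi\,dk$ has finite mean. Otherwise it is almost surely infinite.

Take $d=3$ and $\psi=|\hat\rho|^2/|k|^2$, with $\rho$ a finite signed measure. Theorem 3 shows that the sufficient condition $\int|\hat\rho|^2|k|^{1/H-4}dk<\infty$ of [FGR] for finite vortex energy is also necessary.

**Scope.** We do not treat $p=\infty$ or $d=1$. For $d=1$ the current is the signed indicator of the interval between $0$ and $X_T$, so Theorem 1 is false there.

## 2. The current

For a scalar fBm $B$, Wiener integrals of deterministic $f\in L^2(\mathbb R)$ are defined whenever the right side below is finite, and satisfy [PT]
$$E\Big|\int f\,dB\Big|^2=\|f\|_{\mathcal H}^2:=c_H\int|\hat f(\tau)|^2|\tau|^{1-2H}d\tau .$$
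Call a random object *$I$-local* if it is measurable with respect to the increments of $X$ within the interval $I$. Fix an integer $r>d/2+3$.

**Proposition 4.** For each $s<t$, $\xi^\varepsilon_{s,t}$ converges in $H_2^{-r}$ as $\varepsilon\to0$, almost surely and in all moments. The limits $\xi_{s,t}$ have the following properties.

* **(P1)** They are additive over adjacent intervals, and $\operatorname{supp}\xi_{s,t}\subset X([s,t])$.
* **(P2)** $\xi_{s,t}(X_s+\cdot)$ is $[s,t]$-local, and its law depends only on $t-s$.
* **(P3)** The current of $X'_t=N^HX_{t/N}$ satisfies $\hat\xi'_{0,N}(k)=N^H\hat\xi_{0,1}(N^Hk)$.
* **(P4)** $\|\xi_{s,t}\|_{H_2^{-r}}$ has all moments, and $E|\hat\xi_{0,1}(k)|^2=\kappa|k|^{1/H-2}+O(|k|^{-2})$.

*Proof.* By stationarity and scaling take $[s,t]=[0,1]$, and omit the subscripts. Fix $k\neq0$ and put $\lambda=|k|$. Choose an orthonormal basis with $e_1=k/\lambda$. The processes $B^i=e_i\cdot X$ are independent fBms. Let $[\cdot]_\beta$ be the Hölder seminorm on $[-1,2]$, with $\beta<H$ close to $H$. It has all moments.

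*Transverse components.* Put $f=1_{[0,1]}e^{-i\lambda B^1}$ and $\pi_\varepsilon=(2\varepsilon)^{-1}1_{[-\varepsilon,\varepsilon]}$. For $i\ge2$, conditionally on $B^1$, the variable $e_i\cdot\hat\xi^\varepsilon(k)$ is the Wiener integral $\int f*\pi_\varepsilon\,dB^i$.

Since $H>1/4$, we can choose $(\frac12-H)_+<\gamma<\min(\beta,\frac12)$. The Gagliardo formula gives $\|f\|_{H^\gamma_2(\mathbb R)}\lesssim1+\lambda[B^1]_\beta$. Put $\delta=\gamma-(\frac12-H)_+$. From $|\hat f|\le1$ and $|1-\hat\pi_\varepsilon(\tau)|\lesssim|\varepsilon\tau|^\delta$ we get
$$\|f-f*\pi_\varepsilon\|_{\mathcal H}\lesssim\varepsilon^\delta(1+\lambda[B^1]_\beta).$$

*Longitudinal component.* Write $B=B^1$, $g(x)=e^{-i\lambda x}$, $G(x)=\int_0^xg$ and $z_u=B_{u+\varepsilon}-B_u$. A change of variables and the trapezoid formula give
$$\begin{aligned}e_1\cdot\hat\xi^\varepsilon(k)&=\frac1\varepsilon\int_0^1\frac{g(B_u)+g(B_{u+\varepsilon})}2\,z_u\,du+O(\varepsilon^\beta[B]_\beta)\\&=G(B_1)+\frac1{12}\int_0^1g''(B_u)\,dQ_u+O\Big(\varepsilon^\beta[B]_\beta+\frac{\lambda^3}\varepsilon\int_0^1z_u^4\,du\Big),\end{aligned}$$
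where $Q_t=\varepsilon^{-1}\int_0^tz_u^3\,du$. The quartic term is $O(\lambda^3\varepsilon^{4H-1})$ in all moments. If $H>1/3$, the cubic term is $O(\lambda^2\varepsilon^{3H-1})$.

If $H\le1/3$, use $|Ez_u^3z_v^3|\lesssim\varepsilon^{6H}(1+|u-v|/\varepsilon)^{2H-2}$. For $\theta\in(1-H,3H)$ this gives
$$\|Q_t-Q_s\|_{L^2(\Omega)}\lesssim\varepsilon^{3H-1}\min\big(|t-s|,\sqrt{\varepsilon|t-s|}\big)\le\varepsilon^{3H-\theta}|t-s|^\theta .$$
By hypercontractivity, Kolmogorov's criterion and Young's integral estimate, the cubic term is $O(\langle\lambda\rangle^3\varepsilon^{3H-\theta})$ in all moments.

*Convergence.* For some $\delta>0$ and every $m$, $\hat\xi^\varepsilon(k)$ is therefore within $C_m\langle k\rangle^3\varepsilon^\delta$, in $L^m(\Omega)$, of
$$\hat\xi(k)=\frac{1-e^{-i\lambda B^1_1}}{i\lambda}\,e_1+\sum_{l\ge2}e_l\int_0^1e^{-i\lambda B^1}dB^l .\tag{2}$$
Minkowski's inequality gives convergence in $L^m(\Omega;H_2^{-r})$ at rate $\varepsilon^\delta$. Taking $m$ large, Borel–Cantelli gives a.s. convergence along $\varepsilon_n=n^{-\beta/2}$. For $\varepsilon\in[\varepsilon_{n+1},\varepsilon_n]$, the measure $\xi^\varepsilon-\xi^{\varepsilon_n}$ has total variation $O([X]_\beta n^{-\beta/2})$. Hence the full limit exists a.s.

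Freezing $X$ to the left of $0$ or to the right of $1$ changes $\xi^\varepsilon$ by $O([X]_\beta\varepsilon^\beta)$ in total variation. This proves (P2). It also shows that the convention of [FGR], where $X_t=0$ for $t<0$, gives the same a.s. limit. Properties (P1) and (P3) pass to the limit.

*The mean.* By (2) and scaling,
$$E|\hat\xi(k)|^2=(d-1)\lambda^{-2}\mathsf e(\lambda^{1/H})+O(\lambda^{-2}),\qquad \mathsf e(N)=E\|1_{[0,N]}e^{-iB}\|_{\mathcal H}^2 .$$
The expected autocorrelation of $1_{[0,N]}e^{-iB}$ is $\Theta(v)=(N-|v|)_+e^{-|v|^{2H}/2}$. The time-domain formulas for $\|\cdot\|_{\mathcal H}$ express $\mathsf e(N)$ as
$$2H(2H-1)\int_0^\infty v^{2H-2}\Theta\,dv,\qquad\Theta(0),\qquad2H(1-2H)\int_0^\infty v^{2H-2}(\Theta(0)-\Theta)\,dv$$
for $H>\frac12$, $H=\frac12$ and $H<\frac12$ respectively. In each case integration by parts yields
$$\mathsf e(N)=-2H\int_0^\infty v^{2H-1}\Theta'(v)\,dv=2H^2N\int_0^\infty v^{4H-2}e^{-v^{2H}/2}dv+O(1)=\frac{\kappa N}{d-1}+O(1).\qquad\square$$

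**Remark.** The proofs of Theorem 1 and of (1) use only (P1)–(P4). For $H=1/2$, the Itô current $\xi_{s,t}+\frac12\nabla\int_s^t\delta_{X_u}du$ has these properties with $\kappa=d$, by Itô's isometry. Both results therefore hold for it too.

## 3. Two Gaussian lemmas

Plancherel and Cauchy–Schwarz give
$$\Big|\int fh\Big|\lesssim\|f\|_{\mathcal H}\Big(\int|\hat h(\tau)|^2|\tau|^{2H-1}d\tau\Big)^{1/2}.\tag{3}$$
The first lemma is a form of local nondeterminism; compare [P].

**Lemma 5.** Let $J_1,\dots,J_n$ be non-overlapping intervals of lengths $g_i>0$, and let $Z_i$ be the increment of $X$ over $J_i$. Let $\mathcal G$ be generated by the increments over intervals overlapping no $J_i$. Then
$$\big|E[e^{i\sum u_i\cdot Z_i}\mid\mathcal G]\big|\le\prod_ie^{-c|u_i|^2g_i^{2H}},$$
and $(Z_i)$ has conditional density at most $C\prod_i g_i^{-Hd}$. The constants depend only on $n,H,d$.

*Proof.* The conditional law is Gaussian, so it suffices to show that $\operatorname{Var}(\sum u_i\cdot Z_i\mid\mathcal G)\gtrsim\sum|u_i|^2g_i^{2H}$. We may treat one coordinate at a time. The conditional variance is then the infimum of $\|f\|_{\mathcal H}^2$ over step functions equal to $u_i$ on each $J_i$. Apply (3) with a fixed smooth bump rescaled to have support in $J_i$ and integral one. This gives $|u_i|\lesssim g_i^{-H}\|f\|_{\mathcal H}$ for each $i$. $\square$

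**Lemma 6.** If $U_a$ is $[aR,(a+1)R]$-local for $0\le a<b$, then
$$\operatorname{Var}\Big(\sum_aU_a\Big)\lesssim b^{1+H}\max_a EU_a^2 .$$

*Proof.* By scaling take $R=1$. Let $f,g$ be step functions supported in $[0,1]$ and $[D,D+1]$, with $D\ge2$. Their Wiener integrals have covariance $H(2H-1)\iint f(s)g(t)|t-s|^{2H-2}ds\,dt$.

Extending $h$ to a compactly supported Lipschitz function in (3) gives $|\int fh|\lesssim\|f\|_{\mathcal H}\|h\|_{C^1[0,1]}$. Using this once in each variable bounds the covariance by $CD^{2H-2}\|f\|_{\mathcal H}\|g\|_{\mathcal H}$; compare [NS].

The maximal correlation of the $\sigma$-fields generated by two jointly Gaussian families equals the maximal correlation of their linear spans (Kolmogorov–Rozanov; see [J, Chapter 10]). Thus $|\operatorname{Corr}(U_a,U_{a'})|\lesssim\langle a-a'\rangle^{2H-2}\le\langle a-a'\rangle^{H-1}$. Now sum over $a,a'$. $\square$

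## 4. Rescaling and two basic estimates

By (P3) we may take $T=1$. This only dilates the multiplier below, which is arbitrary.

Fix a nonzero real even $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, and let $\lambda\to\infty$ along a geometric sequence. Let $N$ be the least power of $2$ with $N^H\ge\lambda$, and put $\phi(k)=\chi(N^Hk/\lambda)$. These multipliers have uniformly bounded derivatives and are supported in a fixed annulus $c_0\le|k|\le C_0$.

Let $F=\phi(D)\xi'_{0,N}$, with $\xi'$ as in (P3). Writing $\|\cdot\|_p$ for spatial norms, we have the pathwise identity
$$\|\chi(D/\lambda)\xi\|_p=N^{H(d-1-d/p)}\|F\|_p.\tag{4}$$
When estimating $F$ we drop the primes, since $X'$ is again an fBm. Put
$$L_R=\sum_{g=1}^Rg^{-Hd},\qquad L=L_N,\qquad Y_p=\frac{\|F\|_p}{N^{1/p}L^{1/2-1/p}} .$$
Thus $L$ is of order $1$, $\log N$ or $N^{1-Hd}$ according as $Hd>1$, $Hd=1$ or $Hd<1$. Since $Hd>1/2$, we always have $L_R\lesssim R^{1/2}$.

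We write $U=o_*(a_N)$ if $E|U|\lesssim a_NN^{-\delta}$ for some $\delta>0$. By Borel–Cantelli, this implies $U/a_N\to0$ almost surely.

Let $A_n=\phi(D)\xi_{n,n+1}$. For an interval $I\subset[0,N]$ with integer endpoints, let $F_I=\sum_{[n,n+1]\subset I}A_n$. Whenever $N=bR$, write $I_a=[aR,(a+1)R]$ and $F_a=F_{I_a}$.

Put $M=2d+6$, $w=\langle\cdot\rangle^{-M}$ and $O_n=\operatorname{diam}X([n,n+1])$. Multiply the convolution kernel of $\phi(D)$ by a cutoff equal to one near the ball $B(X_n,O_n)$ and use (P1). This gives
$$|A_n(y)|\le K_nw(y-X_n),\qquad\hat A_n(k)=e^{-ik\cdot X_n}a_n(k),\qquad|a_n(k)|\le K_n1_{\{c_0\le|k|\le C_0\}},\tag{5}$$
where $K_n=C(1+O_n)^{M+d}\|\xi_{n,n+1}\|_{H_2^{-r}}$. Both $a_n$ and $K_n$ are $[n,n+1]$-local, and each moment of $K_n$ is bounded uniformly in $n$ and $N$.

The next argument is related to the moment method for additive functionals of fBm in [NX].

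**Lemma 7.** If $|I|=R$, $m\ge1$ is an integer, and $|\epsilon_n|\le1$ are deterministic reals, then
$$E\Big\|\sum_{[n,n+1]\subset I}\epsilon_nA_n\Big\|_{2m}^{2m}\lesssim RL_R^{m-1}.$$

*Proof.* Treat one real component at a time. Fix $n_1\le\dots\le n_{2m}$. The integral $\int\prod_iA_{n_i}\,dy$ is a Fourier integral over $k_1+\dots+k_{2m}=0$. In the variables $u_i=k_1+\dots+k_i$, with $u_0=u_{2m}=0$, it is a constant times
$$\int\prod_{i=1}^{2m}a_{n_i}(u_i-u_{i-1})\prod_{l<2m}e^{iu_l\cdot(X_{n_{l+1}}-X_{n_l})}\,du_1\cdots du_{2m-1}.$$
Put $g_i=(n_{i+1}-n_i-1)_+$. Apply Lemma 5 to the gaps $[n_i+1,n_{i+1}]$ with $g_i>0$. All the $a_{n_i}$ are $\mathcal G$-measurable, so the expectation of the integrand has modulus at most $C\prod_ie^{-c|u_i|^2g_i^{2H}}$.

Summing over the times bounds the moment by
$$CR\int\prod_{i<2m}\Phi(u_i)\,du,\qquad\Phi(u)=\sum_{g=0}^Re^{-c|u|^2g^{2H}},$$
where the integral is over the set $c_0\le|u_i-u_{i-1}|\le C_0$. On this set all $u_i$ are bounded and $|u_1|\ge c_0$. In each of the $m-1$ pairs $(u_2,u_3),\dots,(u_{2m-2},u_{2m-1})$, at least one member has modulus at least $c_0/2$. Finally, $\Phi(u)\lesssim1$ for $|u|\ge c_0/2$, while $\int_{|u|\le C}\Phi\lesssim L_R$. $\square$

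**Lemma 8.** Let $I=[s,s+R]$, and let $h$ be a $[0,s]$-local random element of $L^2(\mathbb R^d;\mathbb R^d)$. Then
$$E|\langle h,F_I\rangle|\lesssim\big(L_R\,E\|h\|_2^2\big)^{1/2}.$$

*Proof.* By normalising $h$ and using Cauchy–Schwarz, it suffices to show that $E\langle h,F_I\rangle^2\lesssim L_R$ when $\|h\|_2\le1$.

For $s\le n\le n'$, write $\langle h,A_n\rangle\langle h,A_{n'}\rangle$ in Fourier variables $k,k'$. In the phase, the increments over $[s,n]$ and $[n+1,n']$ have coefficients $-(k+k')$ and $-k'$. Apply Lemma 5 to whichever of these two intervals have positive length. Since $|k'|\ge c_0$, the expectation has modulus at most
$$Ce^{-c(n'-n-1)_+^{2H}}\,E\Big[K_nK_{n'}\iint_{|k+k'|\le2C_0}|\hat h(k)||\hat h(k')|\,e^{-c|k+k'|^2(n-s)^{2H}}dk\,dk'\Big].$$
By Young's convolution inequality, the double integral is at most $C(1+n-s)^{-Hd}$. Sum over $n'$ and then over $n$. $\square$

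## 5. Proof of Theorem 2

Let $I$ be a dyadic interval with halves $I^-,I^+$ of length $R'$. Then
$$\|F_I\|_2^2=\|F_{I^-}\|_2^2+\|F_{I^+}\|_2^2+2\langle F_{I^-},F_{I^+}\rangle .$$
By Lemmas 7 and 8, the last term has $L^1(\Omega)$ norm at most $C(R'L_{R'})^{1/2}\lesssim R'^{3/4}$. Bisecting repeatedly from length $N$ down to length $R$ gives
$$E\Big|\|F\|_2^2-\sum_a\|F_a\|_2^2\Big|\lesssim NR^{-1/4}.$$
The variable $\|F_a\|_2^2$ is $I_a$-local, and $E\|F_a\|_2^4\lesssim R^4$ by (5). By Lemma 6, the sum has variance $O(N^{1+H}R^4)$. Taking $R\asymp N^{(1-H)/8}$, we obtain
$$\|F\|_2^2-E\|F\|_2^2=o_*(N).$$
Combining this with (4) and (P4), almost surely along the geometric sequence,
$$\lambda^{-2\alpha_H}\int\chi(k/\lambda)^2|\hat\xi(k)|^2dk\longrightarrow\kappa\int\chi(k)^2|k|^{1/H-2}dk.\tag{6}$$
In particular,
$$0<\liminf Y_2\le\limsup Y_2<\infty\quad\text{a.s.}\tag{7}$$

Fix $\Lambda>1$. Approximate the indicator of $\{\Lambda^{-1}<|k|\le1\}$ from above and below by countably many functions $\chi^2$. Then (6) holds for this indicator along $\lambda=\Lambda^j$. Since $\alpha_H>0$, summing over shells gives (1) along $\Lambda^j$. The integral in (1) increases with $\lambda$, so letting $\Lambda\downarrow1$ along a sequence proves (1).

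By (1), every sufficiently large dyadic shell contributes at least a fixed positive amount to $\int\langle k\rangle^{-2\alpha_H}|\hat\xi|^2dk$. This integral is therefore infinite.

Almost surely, $\xi_{0,1}^\varepsilon\to\xi$ in $H_2^{-r}$ with supports in a common compact set. Hence the Fourier transforms converge at every $k$. Fatou's lemma now gives $Z_{\alpha,\varepsilon}\to\infty$ for all $\alpha\le\alpha_H$. $\square$

## 6. Upper bounds when $Hd>1$

**Proposition 9.** If $Hd>1$, then $\limsup Y_m<\infty$ a.s. for every integer $m\ge1$.

*Proof.* Let $G_a=\sum_{[n,n+1]\subset I_a}K_nw(\cdot-X_n)$ and $G=\sum_aG_a$, so that $|F|\le G$. Since $M\ge2(d+1)$,
$$\int\prod_{i=1}^mw(y-x_i)\,dy\lesssim\prod_{i<m}\langle x_{i+1}-x_i\rangle^{-d-1}.$$
For ordered times with differences $l_i=n_{i+1}-n_i$, the density bound of Lemma 5 on the gaps therefore gives
$$E\int\prod_{i=1}^mK_{n_i}w(y-X_{n_i})\,dy\lesssim\prod_{i<m}(1+l_i)^{-Hd}.$$
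Hence $E\|G_a\|_m^m\lesssim R$.

Fix $0<\delta<\min(1,Hd-1)$. For given $(l_i)$, the number of $n_1$ for which the tuple involves more than one block is at most $N\min(1,\sum l_i/R)\le NR^{-\delta}\sum l_i^\delta$. Thus
$$E\Big|\|G\|_m^m-\sum_a\|G_a\|_m^m\Big|\lesssim NR^{-\delta}.$$
Also, $\|G_a\|_m^m$ is $I_a$-local with second moment $O(R^{2m})$. Take $R$ to be a sufficiently small power of $N$, rounded to a power of $2$, and apply Lemma 6. This gives $\|G\|_m^m\le CN+o_*(N)$. $\square$

## 7. Upper bounds when $Hd<1$

Here the path returns to the same region many times, and we must use cancellation between visits.

**Proposition 10.** If $Hd<1$, then $\limsup Y_{2m}<\infty$ a.s. for every integer $m\ge2$.

*Proof.* Take $N=bR$, where $b\asymp N^{1/10}$ is a power of $4$. Put $V=\sum_a|F_a|^2$.

**Step 1: reduction to $V$.** We use a pathwise martingale inequality in the spirit of [ABPST, BS]. Let $p=2m$. Given reals $z_0,\dots,z_{b-1}$, put $x_a=\sum_{i<a}z_i$ and $\bar x_a=\max_{i\le a}|x_i|$. Convexity of $|\cdot|$ and summation by parts give
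$$\sum_a\bar x_a^{p-1}\operatorname{sgn}(x_a)z_a\le\bar x_b^{p-1}|x_b|-\sum_a\bar x_{a+1}\big(\bar x_{a+1}^{p-1}-\bar x_a^{p-1}\big)\le\bar x_b^{p-1}|x_b|-\frac{p-1}p\bar x_b^p .$$
Taylor's formula gives
$$x_b^p\le p\sum_ax_a^{p-1}z_a+\binom p2\bar x_b^{p-2}\sum_az_a^2 .$$
Combining these with Young's product inequality, used twice, we get
$$\bar x_b^p\le C\Big(\sum_az_a^2\Big)^m+\sum_ah_az_a,$$
where $h_a$ is a Borel function of $z_0,\dots,z_{a-1}$ and $|h_a|\lesssim\bar x_a^{p-1}$.

Apply this to each component of $(F_a(y))_a$ and integrate in $y$:
$$\|F\|_{2m}^{2m}\le C\|V\|_m^m+\sum_a\langle h_a,F_a\rangle .$$
Now $h_a$ is a $[0,aR]$-local field with $|h_a|\lesssim\max_{i\le a}|F_{[0,iR]}|^{2m-1}$. Lemma 7 gives $E\|h_a\|_2^2\lesssim bNL^{2m-2}$. By Lemma 8, the last sum has $L^1(\Omega)$ norm at most $Cb^{3/2}(L/N)^{1/2}NL^{m-1}$. Since $L\lesssim N^{1/2}$,
$$\|F\|_{2m}^{2m}\le C\|V\|_m^m+o_*(NL^{m-1}).\tag{8}$$

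**Step 2: $V$ is close to a multiple of local time.** When $Hd<1$, the occupation measure of fBm on a bounded interval a.s. has a continuous, compactly supported density [P]. Let $\ell$ be this density for the interval $[0,N]$. Put $\sigma^2=R^{-1}E\|F_0\|_2^2$, which is bounded by Lemma 7. We claim that
$$\|V-\sigma^2\ell\|_2^2=o_*(NL).\tag{9}$$

Write $\hat V(u)=\sum_ae^{-iu\cdot X_{aR}}v_a(u)$, where
$$v_a(u)=\int e^{-iu\cdot y}|F_a(X_{aR}+y)|^2dy .$$
The function $v_a$ is $I_a$-local, and $|v_a(u)|\le v_a(0)$. We first show that
$$\|v_a(0)\|_{L^4(\Omega)}\lesssim R,\qquad\|v_a(u)-v_a(0)\|_{L^4(\Omega)}\lesssim|u|R^{1+H}.\tag{10}$$
Let $D_a=R^H+\operatorname{diam}X(I_a)$, which is $O(R^H)$ in all moments. By Hölder's inequality, the part of $v_a(0)$ with $|y|\le2D_a$ is at most $CD_a^{d(1-1/n)}\|F_a\|_{2n}^2$. By Lemma 7, its $L^q(\Omega)$ norm for $q<n$ is at most
$$CR^{Hd(1-1/n)}(RL_R^{n-1})^{1/n}\asymp R .$$
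Inserting a factor $|y|$ costs at most $2D_a$. For $|y|>2D_a$, (5) gives $|F_a(X_{aR}+y)|\lesssim|y|^{-M}\sum K_n$, where the sum has $R$ terms. This region contributes $O(1)$ in all moments, even with a factor $|y|$. This proves (10).

Let $\theta\ge1$ be a parameter, and split the frequencies at $|u|=\theta N^{-H}$.

*High frequencies.* Expand $E|\hat V(u)|^2$ as a sum over $a,a'$. By Plancherel and Lemma 7, the terms with $|a-a'|\le1$ have total integral at most
$$CbE\|F_0\|_4^4\lesssim NL_R\asymp NL\,b^{-(1-Hd)}.$$
By Lemma 5 and (10), the other terms sum to at most
$$CbR^2\sum_{g\ge1}e^{-c|u|^2(gR)^{2H}}\lesssim N|u|^{-1/H}.$$
Likewise, $E|\hat\ell(u)|^2=\iint_{[0,N]^2}e^{-|u|^2|t-s|^{2H}/2}ds\,dt\lesssim N|u|^{-1/H}$. Therefore
$$E\int_{|u|>\theta N^{-H}}|\hat V-\sigma^2\hat\ell|^2du\lesssim NL\big(b^{-(1-Hd)}+\theta^{d-1/H}\big).$$

*Low frequencies.* Divide the blocks into $\sqrt b$ groups of $\sqrt b$ consecutive blocks. In a group starting at time $s$, replace $e^{-iu\cdot X_{aR}}v_a(u)$ by $e^{-iu\cdot X_s}v_a(0)$. In the corresponding part of $\hat\ell(u)=\int_0^Ne^{-iu\cdot X_t}dt$, replace $X_t$ by $X_s$. By (10), for $|u|\le\theta N^{-H}$ the total error in $L^2(\Omega)$ is at most
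$$CN|u|(N/\sqrt b)^H\le CN\theta b^{-H/2}.$$
After these replacements, each group contributes a unimodular factor times $\sum_a(v_a(0)-Ev_a(0))$. By Lemma 6, the total has $L^2(\Omega)$ norm at most $C\sqrt b\,b^{(1+H)/4}R=CNb^{-(1-H)/4}$. Since $N^{2-Hd}\asymp NL$,
$$E\int_{|u|\le\theta N^{-H}}|\hat V-\sigma^2\hat\ell|^2du\lesssim NL\,\theta^d\big(\theta^2b^{-H}+b^{-(1-H)/2}\big).$$
Taking $\theta$ to be a small positive power of $b$ proves (9).

**Step 3: conclusion.** For independent uniform signs $\epsilon_a$, Jensen's inequality gives $V^n\le E_\epsilon|\sum_a\epsilon_aF_a|^{2n}$. So Lemma 7 yields $E\|V^{m-1}\|_2^2\lesssim NL^{2m-3}$. Pointwise,
$$V^m\le(2\sigma^2\ell)^m+2V^{m-1}|V-\sigma^2\ell| .$$
By Cauchy–Schwarz and (9),
$$\|V\|_m^m\le C\|\ell\|_m^m+o_*(NL^{m-1}).$$
Finally, $\ell(y)=N^{1-Hd}\ell_1(N^{-H}y)$, where $\ell_1$ is the local time of the original, unscaled path on $[0,1]$. Thus $\|\ell\|_m^m\asymp NL^{m-1}\|\ell_1\|_m^m$. The last factor is a.s. finite and does not depend on $N$. Now use (8). $\square$

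## 8. The $L^1$ bound when $Hd\le1$

Let $W(I)=\{y:\operatorname{dist}(y,X(I))\le1\}$. The next lemma adapts the classical first-hit argument for the planar Wiener sausage.

**Lemma 11.** If $Hd=1$, then $E|W([0,R])|\lesssim R/\log R$ for integers $R\ge4$.

*Proof.* Here $H\le1/2$. Let $(\mathcal F_t)$ be the filtration generated by the increments of the Brownian motion $\mathsf B$ in the Mandelbrot–Van Ness representation of $X$. For $n\ge0$,
$$X_{n+t}-X_n=\mu_n(t)+c\int_0^t(t-v)^{H-1/2}d\mathsf B_{n+v},$$
where $\mu_n$ is $\mathcal F_n$-measurable and the integral is independent of $\mathcal F_n$.

For $t\le t'$, both the left side and the integral have covariance $O(t^{2H})$ between times $t$ and $t'$. The same is therefore true of $\mu_n$. So the centred Gaussian process $\zeta_n(v)=e^{-Hv}\mu_n(e^v)$ has covariance $O(e^{-H|v-v'|})$.

Let $\Xi_n$ be the average of $|\zeta_n(v)|^2$ over $[\frac12\log R,\log R]$. It has mean at most $d$ and variance $O(1/\log R)$. By hypercontractivity, its fourth central moment is $O((\log R)^{-2})$.

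Call $n\in\{1,\dots,R\}$ *good* if $\Xi_n\le d+1$ and $O_{n-1}\le R^{H/2}$. This event lies in $\mathcal F_n$ and fails with probability $O((\log R)^{-2})$. By Cauchy–Schwarz,
$$E\sum_{n\text{ not good}}|W([n-1,n])|\lesssim R/\log R .$$

For $y\in\mathbb R^d$, let $\tau_y$ be the first good $n$ with $y\in W([n-1,n])$. On $\{\tau_y=n\}$ we have $|X_n-y|\le2t^H$ for all $t\in[\sqrt R,R]$. Since $Hd=1$, for such $t$,
$$P(|X_{n+t}-y|\le1\mid\mathcal F_n)\ge ct^{-1}e^{-C|\zeta_n(\log t)|^2}.$$
By Jensen's inequality and $\Xi_n\le d+1$, the integral of the right side over $[\sqrt R,R]$ is at least $c'\log R$. Therefore
$$P(\tau_y\le R)\lesssim\frac1{\log R}\,E\int_0^{2R}1_{\{|X_t-y|\le1\}}dt .$$
Integrating in $y$ bounds the expected volume covered by the good intervals by $CR/\log R$. $\square$

**Proposition 12.** If $Hd\le1$, then $\limsup Y_1<\infty$ a.s.

*Proof.* Let $S=\{y:\operatorname{dist}(y,X([0,N]))\le N^{H/2}\}$. By (5), $E\int_{S^c}|F|\lesssim N^{1-H(M-d)/2}\le1$. Hence
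$$\|F\|_1\le|S|^{1/2}\|F\|_2+o_*(NL^{-1/2}).$$
By (7), it suffices to show that $\limsup|S|L/N<\infty$ a.s.

If $Hd<1$, then $S$ lies in a ball of radius $N^H(1+D)$, where $D$ is the diameter of the original path on $[0,1]$. Since $N^{Hd}\asymp N/L$, this suffices.

If $Hd=1$, then by scaling $|S|$ has the law of $\sqrt N\,|W([0,\sqrt N])|$. Cover $[0,\sqrt N]$ by $b$ consecutive intervals of length $R$, where $b=R=\lceil N^{1/4}\rceil$. The volume of $W$ on each interval is local. It has mean $O(R/\log R)$ by Lemma 11, and second moment $O(R^2)$ by subadditivity. Subadditivity and Lemma 6 now give $|S|\le CN/\log N+o_*(N/\log N)$. $\square$

## 9. Proof of Theorem 1

Take $\lambda=2^j$, with $\chi(D/\lambda)=\Delta_j$, and write $Y_p(j)$ for $Y_p$. The low-frequency block of $\xi$ is a Schwartz function because $\xi$ has compact support. By (4), with deterministic constants,
$$2^{-js_p}\|\Delta_j\xi\|_p\asymp\begin{cases}Y_p(j),&Hd\ne1,\\ j^{1/2-1/p}\,Y_p(j),&Hd=1.\end{cases}\tag{11}$$
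By Hölder's inequality, $\log Y_p$ is convex in $1/p$. We use only countably many almost sure statements together with this convexity, so the conclusions hold simultaneously in all parameters.

**The case $Hd\ne1$.** Propositions 9, 10 and 12 and convexity give $\limsup Y_p<\infty$ for every $p<\infty$. For $p<2$, interpolate $Y_2$ between $Y_p$ and $Y_4$. For $p>2$, interpolate it between $Y_1$ and $Y_p$. In both cases (7) gives $\liminf Y_p>0$. This proves (d), and hence (b).

**The case $Hd=1$.** Proposition 12, (7) and convexity give
$$\limsup Y_p<\infty\quad(p\le2),\qquad\liminf Y_p>0\quad(p\ge2).$$
For $p<2$ they also give $Y_p\ge cY_4^{-\nu}$ for large $j$, where $\nu=\nu(p)>0$.

Lemma 7 gives $EY_{2m}^{2m}\lesssim1$, so $Y_{2m}(j)\le j$ eventually by Borel–Cantelli. Thus $j^{-C_p}\le Y_p(j)\le j^{C_p}$ eventually, for every $p$. By (11), this settles $s\ne s_p$.

Let $s=s_p$. The sequence in (11) is unbounded for $p>2$, and is eventually bounded above and below for $p=2$. For $p<2$, it lies in $\ell^q$ whenever $1/q<1/p-1/2$.

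It remains to show divergence when $p<2$ and $q(1/p-1/2)\le1$. For this it suffices to prove
$$\sum_jj^{-1}Y_4(j)^{-a}=\infty\quad\text{for every }a>0.\tag{12}$$
Let $h_J=\sum_{j\le J}j^{-1}$ and $\bar Y_J=h_J^{-1}\sum_{j\le J}j^{-1}(1+Y_4(j))$. Since $E\bar Y_J\lesssim1$, Fatou's lemma gives $\liminf\bar Y_J<\infty$ a.s. By Jensen's inequality,
$$\sum_{j\le J}j^{-1}(1+Y_4(j))^{-a}\ge h_J\bar Y_J^{-a}.$$
This proves (12), also for every tail of the series, and completes (b).

**Parts (a) and (c).** For $1<p<\infty$ we have $B^{-s}_{p,1}\subset H_p^{-s}\subset B^{-s}_{p,\max(p,2)}$ [T, §§2.3.2, 2.5.6]. By (b), $\xi$ lies in the first space for $s>s_p$, and does not lie in the last for $s\le s_p$. This proves (a).

The dual of the closure of the Schwartz space in $B^s_{\infty,\infty}$ is $B^{-s}_{1,1}$ [T, §2.11.2]. By (b), this space contains $\xi$ exactly when $s>s_1$. This proves (c). $\square$

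## 10. Proof of Theorem 3

The first assertion follows from (P4). For the second, put $U_k=|k|^{2-1/H}|\Pi_k\hat\xi(k)|^2$ and $t=|k|^{1/H}$. By (2) and scaling, $U_k$ stochastically dominates $t^{-1}|\int f\,dB^2|^2$, where $f=1_{[0,t]}e^{-iB^1}$.

Let $h=1_{[0,1/2]}-1_{[1/2,1]}$. Since $|\hat h(\tau)|^2\lesssim\min(\tau^2,\tau^{-2})\le|\tau|^{1-2H}$, Plancherel gives
$$\|f\|_{\mathcal H}^2\gtrsim\int_0^{t-1}\Big|\int_0^1h(v)e^{-i(B^1_{u+v}-B^1_u)}dv\Big|^2du .$$
The outer integrand is bounded and stationary. Its mean is the integral of $|\hat h|^2$ against a symmetric $2H$-stable law, and so is positive. Its covariances tend to zero by the proof of Lemma 6. Hence $P(\|f\|_{\mathcal H}^2\ge ct)\to1$ for some $c>0$.

Conditionally on $B^1$, the real or the imaginary part of $\int f\,dB^2$ is Gaussian with variance at least $\frac12\|f\|_{\mathcal H}^2$. Therefore
$$P(U_k\le\eta)\le C\sqrt\eta+o(1)\qquad(|k|\to\infty).$$

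We finish with the argument known as Jeulin's lemma. Suppose that $\int_{|k|\ge1}|\Pi_k\hat\xi|^2\psi\,dk\le K$ on an event $A$ with $P(A)>0$. Choose $\eta>0$ and $k_0$ such that $P(U_k\le\eta)\le P(A)/2$ for $|k|\ge k_0$. Then
$$K\ge\int_{|k|\ge k_0}E[U_k1_A]\,|k|^{1/H-2}\psi\,dk\ge\frac{\eta P(A)}2\int_{|k|\ge k_0}|k|^{1/H-2}\psi\,dk .$$
Since $\psi$ is locally integrable, it follows that $\int_{|k|\ge1}|k|^{1/H-2}\psi\,dk<\infty$. $\square$
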